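# A short proof of the Felder–Hoppe non-degeneracy theorem, in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felder and Hoppe proved that the Gram matrices of the complex density $\exp(-a|z|^2+it(z^d+\bar z^d))$ are invertible for $d\le 3$, and conjectured this for all $d$. We give a short proof that uses a Gaussian integral, Gauss's multiplication formula and Rolle's theorem. It is the same for every $d$, so it also proves the conjecture. As a consequence, the discrete Painlevé-type equations of quantum minimal surfaces have explicit positive solutions in every degree.

## 1. The result

Fix an integer $d\ge1$ and real numbers $a>0$ and $t$. Let $\mathrm dA$ be area measure on $\mathbb C$. For polynomials $f,g$ put

$$
[f,g]=\int_{\mathbb C}f(z)\,g(\bar z)\,\rho(z)\,\mathrm dA,\qquad 
\rho(z)=e^{-a|z|^2+it(z^d+\bar z^d)} .
$$

This bilinear form is symmetric, because $\rho(\bar z)=\rho(z)$.

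**Theorem.** *For all $d\ge1$, $a>0$, $t\in\mathbb R$ and $N\ge0$,*

$$
D_N:=\det\big([z^n,z^m]\big)_{n,m=0}^N>0 .
$$

Hence there are unique monic polynomials $P_n$ of degree $n$ with $[P_n,P_m]=0$ for $n\ne m$. They satisfy $h_n:=[P_n,P_n]=D_n/D_{n-1}>0$, where $D_{-1}=1$.

Felder and Hoppe [FH] use a hermitian form $(\ ,\ )$ that differs from ours on monomials only by signs:

$$
(z^n,z^m)=\varepsilon_m[z^n,z^m],\qquad \varepsilon_{\ell+dk}=(-1)^{\ell+k}\quad(0\le \ell<d).
$$

The Theorem therefore shows that all their Gram matrices are invertible. Their orthogonal polynomials are our $P_n$, and $(P_n,P_n)=\varepsilon_nh_n$.

### Previous results

Positivity of the $h_n$ matters because their ratios solve the recurrence that describes certain quantum minimal surfaces (Section 3). For $d=3$ this recurrence is

$$v_n(1+v_{n-1}+v_{n+1})=(n+1)\epsilon,\qquad v_{-1}=0 .$$

Arnlind, Hoppe and Kontsevich [AHK] showed that it has a positive solution. Clarkson, Dzhamay, Hone and Mitchell [CDHM] proved that this solution is unique and expressed it in Bessel functions, using Painlevé V. Hoppe [H] gave a shorter positivity argument based on Riccati equations.

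Adapting Hoppe's argument, Felder and Hoppe proved the Theorem for $d=1,2,3$ and conjectured invertibility for all $d$ [FH, §3.1]. Theirs is the simplest earlier proof I know, and I know of no earlier proof for any $d\ge4$. They treat $d=1,2$ by explicit computation. For $d=3$ their proof has four parts:

1. Derive structure relations for the $P_n$, and from them the discrete Painlevé equation.
2. Identify $h_0$ with a Bessel function, through a differential equation and its asymptotics.
3. Derive a differential-difference equation in $a$, and combine it with the Painlevé equation to get a Riccati equation for $h_{n+1}/h_n$.
4. Decrease $a$ from $\infty$ and use the Riccati equation to exclude a first zero.

The elimination in part 3 is special to $d=3$.

### What is new

The proof in Section 2 uses none of these four parts. It involves no orthogonal polynomials, recurrences, differential equations or Bessel functions, and it does not distinguish cases of $d$. The new observation is that a null vector of an $(n+1)\times(n+1)$ block of the Gram matrix produces a function with a zero of order $n+1$, whereas the rule of signs allows that function only $n$ zeros.

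The two lemmas used are classical, and both are proved below. Lemma 1 is the usual probabilistic reading of Gauss's multiplication formula (compare [W]). Lemma 2 is Laguerre's rule of signs [L]; see also [PS, Part V]. The same pair of ideas appears in the study of total positivity of stable densities [K, S]. The splitting into residue classes modulo $d$ is used in [FH] and, for the Ginibre ensemble, in [D].

## 2. The proof

For $\alpha>0$, let $\gamma_\alpha$ be a random variable with density $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$ on $(0,\infty)$, so that $\mathbb E\,\gamma_\alpha^p=\Gamma(\alpha+p)/\Gamma(\alpha)$. Let $\xi$ have density $e^{-|z|^2}/\pi$ on $\mathbb C$. Factors in a product of random variables are taken to be independent.

Fix $0\le\ell<d$ and suppose $t\neq0$. Let $Z$ have the probability density

$$c_\ell^{-1}|z|^{2\ell}e^{-a|z|^2},\qquad c_\ell=\pi\,\ell!/a^{\ell+1}.$$

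One of the numbers $\frac{\ell+1}d,\dots,\frac{\ell+d}d$ equals $1$. Call the others $\alpha_1,\dots,\alpha_{d-1}$, and set

$$
X=X_\ell=\kappa\,\gamma_{\alpha_1}\cdots\gamma_{\alpha_{d-1}},\qquad \kappa=t^2(d/a)^d .
$$

**Lemma 1.** *The variable $W=tZ^d$ has the same law as $\sqrt X\,\xi$.*

*Proof.* Both laws are rotation invariant, so it suffices to compare the moduli. In polar coordinates one sees that $a|Z|^2$ has the law of $\gamma_{\ell+1}$ and $|\xi|^2$ has the law of $\gamma_1$. Gauss's multiplication formula [DLMF, 5.5.6] gives, for imaginary $p$,

$$
\frac{\Gamma(\ell+1+dp)}{\Gamma(\ell+1)}
=d^{dp}\prod_{j=1}^d\frac{\Gamma\big(\frac{\ell+j}d+p\big)}{\Gamma\big(\frac{\ell+j}d\big)} .
$$

After multiplication by $(t^2/a^d)^p$, this reads $\mathbb E\,|W|^{2p}=\mathbb E\,(X|\xi|^2)^p$. So the logarithms of the two moduli have the same characteristic function. ∎

**Lemma 2.** *Let $\varphi:(0,\infty)\to\mathbb R$ be smooth and bounded, with at most $n$ zeros counted with multiplicity. Then the same is true of $s\mapsto\mathbb E\,\varphi(s\gamma_\alpha)$.*

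*Proof.* Boundedness is clear. With $f(y)=y^{\alpha-1}\varphi(y)$ we have

$$
\mathbb E\,\varphi(s\gamma_\alpha)=\frac{s^{-\alpha}}{\Gamma(\alpha)}\,L(1/s),\qquad L(u)=\int_0^\infty e^{-uy}f(y)\,\mathrm dy ,
$$

which is smooth. It now suffices to prove the following claim for any continuous real $f$ with finitely many zeros whose Laplace transform $L$ converges absolutely for $u>0$: if $f$ changes sign exactly $m$ times, then $L$ has at most $m$ positive zeros, counted with multiplicity.

If $m=0$, then $L$ never vanishes. Otherwise let $f$ change sign at $c$. The function $(c-y)f(y)$ changes sign $m-1$ times, and its Laplace transform is $e^{-cu}(e^{cu}L(u))'$. By induction this has at most $m-1$ zeros. By Rolle's theorem, $L$ has at most $m$. ∎

**Proof of the Theorem.** Rotating $z$ through the angle $2\pi/d$ shows that $[z^n,z^m]=0$ unless $n\equiv m \pmod d$. So $D_N$ is a product of determinants of blocks

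$$
B=\big([z^{\ell+dj},z^{\ell+dk}]\big)_{j,k=0}^n,\qquad 0\le\ell<d .
$$

At $t=0$ such a block is diagonal with positive diagonal entries, and it depends continuously on $t$. It therefore suffices to show that $\det B$ is real and nonzero for $t\ne0$. By the definition of $W$,

$$
B_{jk}=c_\ell\, t^{-j-k}\;\mathbb E\big[W^j\,\overline W^{\,k}e^{i(W+\overline W)}\big].
$$

For fixed $x>0$, the Gaussian variable $w=\sqrt x\,\xi$ satisfies $\mathbb E\,e^{uw+v\bar w}=e^{xuv}$ for all $u,v\in\mathbb C$. Differentiate $j$ times in $u$, and put $u=i$, $v=is$:

$$
\mathbb E\big[w^je^{iw+is\bar w}\big]=i^j(sx)^je^{-sx}.
$$

Now differentiate $k$ times at $s=1$ and average over $x=X$. By Lemma 1,

$$
B_{jk}=c_\ell\,t^{-j-k}\,i^{\,j-k}\,\Phi_j^{(k)}(1),\qquad\text{where }\ \Phi_j(s)=\mathbb E\big[(sX)^je^{-sX}\big]. \tag{1}
$$

The interchanges are valid because $X$ and $W$ have finite moments of all positive orders, and the $k$-th $s$-derivative of $(sX)^je^{-sX}$ is bounded by a constant times $X^k$ for $s>0$.

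The powers of $i$ cancel in the determinant. Thus $\det B$ is a positive multiple of the real number $\det\big(\Phi_j^{(k)}(1)\big)_{j,k=0}^n$. If this number were zero, there would be a real polynomial $Q\ne0$ of degree at most $n$ such that

$$
\Phi(s)=\mathbb E\big[Q(sX)e^{-sX}\big]
$$

has a zero of order at least $n+1$ at $s=1$.

But $\Phi(s)=\mathbb E\,\varphi(s\gamma_{\alpha_1}\cdots\gamma_{\alpha_{d-1}})$, where $\varphi(s)=Q(\kappa s)e^{-\kappa s}$ is bounded on $(0,\infty)$ and has at most $n$ zeros. By Lemma 2, applied $d-1$ times, $\Phi$ has at most $n$ positive zeros counted with multiplicity. This is a contradiction. ∎

## 3. Consequence: positive solutions of the recurrence

The recurrence (2) below is due to Felder and Hoppe. For $d\ge4$ they derived it assuming their conjecture. We include a short derivation, so that this application is also independent of [FH].

**Corollary.** *Put $V_n=h_{n+1}/h_n$ for $n\ge0$ and $V_n=0$ for $n<0$. For all $n\ge0$ we have $V_n>0$ and*

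$$
V_n+\frac{t^2d^2}{a^2}\sum_{j=0}^{d-2}\prod_{k=0}^{d-2}V_{n+j-k}=\frac{n+1}a . \tag{2}
$$

*The initial values are given by*

$$
h_\ell=\int_{\mathbb C}|z|^{2\ell}\rho\,\mathrm dA=(-\partial_a)^\ell h_0=\frac{\pi\,\ell!}{a^{\ell+1}}\,\mathbb E\,e^{-X_\ell},\qquad 0\le\ell<d. \tag{3}
$$

*Proof.* Positivity follows from the Theorem. By the block structure, $P_n$ contains only exponents congruent to $n$ modulo $d$. In particular $P_\ell=z^\ell$ for $\ell<d$, so (3) follows from (1) with $j=k=0$. (For $t=0$ it is immediate, with $X_\ell=0$.)

Write $P_n=z^n+p_nz^{n-d}+\cdots$, with $p_n=0$ for $n<d$. For $r\geq 0$ and $m+r\ge d$, the polynomial $z^rP_m-P_{m+r}$ equals $(p_m-p_{m+r})z^{m+r-d}$ plus lower terms. Hence

$$
[z^rP_m,P_{m+r-d}]=(p_m-p_{m+r})\,h_{m+r-d}.
$$

Put $b=td$. The integral of $\partial_z\big(f(z)g(\bar z)\rho\big)$ vanishes, so

$$
[f'+ibz^{d-1}f,\;g]=a\,[f,zg].
$$

Take first $f=P_{n+1}$, $g=P_n$, and then $f=P_{m-d+1}$, $g=P_m$ with $m\ge d-1$. This gives

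$$
aV_n=n+1+ib\,(p_{n+1}-p_{n+d}),\qquad 
p_m-p_{m+1}=\frac{ib}{a}\prod_{k=1}^{d-1}V_{m-k}.
$$

The second identity also holds for $0\le m<d-1$, where both sides vanish. Sum it over $m=n+1,\dots,n+d-1$ and substitute into the first to obtain (2). ∎

**Quantum minimal surfaces.** Let $d\ge3$ and $\epsilon>0$. Choose $t=1/d$ and $a=\epsilon^{-(d-2)/d}$, so that $\kappa=(d\epsilon)^{d-2}$. Then $v_n=\epsilon aV_n$ is positive for $n\geq 0$ and solves

$$
v_n+\sum_{j=0}^{d-2}\prod_{k=0}^{d-2}v_{n+j-k}=(n+1)\epsilon .
$$

Its initial values are

$$
v_\ell=(\ell+1)\,\epsilon\;\frac{\mathbb E\,e^{-X_{\ell+1}}}{\mathbb E\,e^{-X_\ell}},\qquad 0\le\ell\le d-2 .
$$

Subtracting consecutive equations shows that the weighted shift $S|n\rangle=\sqrt{v_n}\,|n+1\rangle$ satisfies the commutator relation

$$
[S^\dagger,S]+[(S^\dagger)^{d-1},S^{d-1}]=\epsilon\,1
$$

on the span of the orthonormal vectors $|n\rangle$, $n\ge0$. So the quantization of the curve $w_2=w_1^{d-1}$ in [FH, §5] exists unconditionally. We make no claim about uniqueness of the positive solution for $d\ge4$.

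**The Bessel formula for $d=3$.** The standard integral for $K_\nu$ [DLMF, 10.32.8] can be written as

$$
K_\nu(x)=\sqrt{\frac{\pi}{2x}}\;e^{-x}\;\mathbb E\Big(1+\frac{\gamma_{\nu+1/2}}{2x}\Big)^{\nu-1/2}\qquad(x>0,\ \nu>-\tfrac12).
$$

For $d=3$ and $t=1/3$ we have $X_0=3a^{-3}\gamma_{1/3}\gamma_{2/3}$. Integrating out $\gamma_{1/3}$ in (3) gives

$$
h_0=\frac\pi a\,\mathbb E\Big(1+\frac{3\gamma_{2/3}}{a^3}\Big)^{-1/3}
=\sqrt{\frac{\pi a}3}\;e^{a^3/6}K_{1/6}(a^3/6).
$$

Together with $V_0=-h_0'/h_0$, this recovers the initial condition of [CDHM, H, FH].

**The endpoint $a=0$.** The conjecture in [FH] is printed with "$a\ge0$". However, the form is defined there, and the cases $d\le3$ are proved, only for $a>0$. The endpoint has to be excluded: the integrals do not converge absolutely at $a=0$, and invertibility fails in the limit.

To see the latter, take $t\ne0$ and $\ell=d-1$, and write $X_\ell=\kappa Y$. Every $\alpha_j$ then exceeds $1$, so $\mathbb E\,Y^{-1}<\infty$. By (3), $h_{d-1}$ equals $\mathbb E[\kappa e^{-\kappa Y}]$ times a constant independent of $a$. Since $\kappa e^{-\kappa Y}\le Y^{-1}$ and $\kappa\to\infty$ as $a\to0$, dominated convergence gives $h_{d-1}\to0$. So the last row of the diagonal Gram matrix with $N=d-1$ tends to zero.
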